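\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Selecting Representatives from an Arbitrary Candidate Set:\\ Two Improvements over $1+\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In proportionally fair clustering with an arbitrary set of feasible centers, the best known approximation of the core has been $1+\sqrt2\approx2.414$ since 2019. No better bound was known even for choosing one center against majority coalitions. We show that one center in the $2.272$-Droop core always exists, and that a simple improvement process finds it in at most $n+2$ steps. This removes more than half of the gap to the lower bound of $2.1508$ in the single-center case. For any number of centers, we show that the factor drops below $1+\sqrt2$ when the size required of a blocking coalition is multiplied by any constant greater than $4/3$. Both results hold in every metric space and do not require agents' locations to be feasible centers. The case of several centers at the exact quota remains open.
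\end{abstract}

\section{Introduction}

A basic task in social choice is to pick $k$ representatives for $n$ agents so that every large group is served well. When agents and candidates are points of a metric space, and agents prefer nearby candidates, this is the proportionally fair clustering problem of \citet{chen}. A choice of centers is in the \emph{$\alpha$-core} if no group of $n/k$ agents can name a center that is more than $\alpha$ times closer to each of its members. The stronger \emph{$\alpha$-Droop core} gives this power to all groups of more than $n/(k+1)$ agents. For $k=1$, it asks for a Condorcet winner up to a factor $\alpha$ in distance.

The Greedy Capture algorithm of \citet{chen} achieves $\alpha=1+\sqrt2$, also under the Droop quota \citep{kp}. \citet{cdo-agents} recently proved that the optimal factor is $2$ when each agent's location is a feasible center. Their rounding procedure opens centers at agents, so it does not apply when the candidates form a separate list, such as nominees or available building sites. That setting is strictly harder: \citet{cdo-lower} found an instance with $k=1$ whose $\alpha$-Droop core is empty for all $\alpha<2.1508$. The upper bound for arbitrary candidates has stayed at $1+\sqrt2$, even for $k=1$.

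\subsection{Our Contributions}

Our main result is that $1+\sqrt2$ is not the right answer for a single center.

\begin{theorem}\label{thm:one}
Every clustering instance with $k=1$ has a center in the $2.272$-Droop core. Such a center is reached by starting at the center of a smallest ball containing a majority of the agents, among balls centered at candidates, and following arbitrary blocking deviations at most $n+2$ times.
\end{theorem}

The optimal single-center factor therefore lies in $[2.1508,\,2.272]$. The lower bound of \citet{cdo-lower} for clustering is obtained from distant copies of a single-center instance, and Theorem~\ref{thm:one} shows that this method cannot prove Greedy Capture optimal.

The theorem also limits the strength of Condorcet's paradox in metric spaces. By repeatedly extracting a center in the core, we can rank all candidates so that no majority is more than $2.272$ times closer to a lower-ranked candidate than to a higher-ranked one.

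Our second result concerns all $k$. A clustering is in the \emph{$(\alpha,\gamma)$-Droop core} if no group of more than $\gamma n/(k+1)$ agents can improve by a factor greater than $\alpha$.

\begin{theorem}\label{thm:many}
For every $\gamma>4/3$ there is an $\alpha<1+\sqrt2$ such that every clustering instance has a clustering in the $(\alpha,\gamma)$-Droop core. One may take $\alpha=2.34$ for $\gamma=3/2$, and $\alpha=2.206$ for $\gamma=(1+\sqrt5)/2$.
\end{theorem}

These results do not close the general gap. We do not improve on $1+\sqrt2$ for $k\ge2$ at $\gamma=1$, and we do not claim that our constants are tight.

The usual analysis shows that, for $\alpha\ge1+\sqrt2$, overlapping deviations have decreasing radii. For smaller $\alpha$ the radii can grow, so we measure progress by counting agents. As long as the radii stay small, an agent who joins two consecutive deviations must miss the next two. This forces the overlaps between consecutive majorities to grow. The same rule keeps the radii small, because it ties every later deviation to one of the first two coalitions. For Theorem~\ref{thm:many}, we use a greedy order that depends on both the radius of a coalition and its possible overlap with others.

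\subsection{Related Work}

\citet{micha} obtained better guarantees in special spaces, including a factor of $2$ when every point of a Euclidean space is feasible. The single-center problem in which all points are feasible is the $\beta$-plurality problem of \citet{aronov}. \citet{filtser} bounded its factor in general metrics between $2$ and $1+\sqrt2$, \citet{kp} connected it to the Droop core, and \citet{cdo-agents} settled it using Scarf's theorem.

The work closest to our proofs is \citet{cdo-lower}. They analyze cycles of majority deviations through agents shared by consecutive coalitions, and determine the optimal factor for up to six candidates. Lemma~\ref{lem:one-step} is their one-step estimate, which goes back to the analysis of Greedy Capture. Our use of a minimal family in Section~\ref{sec:many} parallels their restriction to a shortest cycle.

Enlarging the blocking coalitions is a standard relaxation. For a sufficiently large constant $\gamma$, even $\alpha=1$ is attainable, for arbitrary rankings \citep{jiang}. Theorem~\ref{thm:many} concerns small $\gamma$. Relaxing distance and size together has been studied for sums of distances by \citet{li} and for non-centroid clustering by \citet{caragiannis}.

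\section{Preliminaries}

\paragraph{Clustering instances.}
An instance consists of a set $N$ of $n$ agents, a finite nonempty set $C$ of centers, a pseudometric $d$ on $N\cup C$, and an integer $k\ge1$. Agents may share a location, so rational weights are covered. A clustering is a set $X\subseteq C$ with $1\le|X|\le k$.

\paragraph{Proposals and the Droop core.}
Fix a factor $\alpha>1$ and an integer quota $q\ge1$. A \emph{proposal} is a pair $e=(S_e,c_e)$ with $S_e\subseteq N$, $|S_e|=q$ and $c_e\in C$. Write
\[
d_e(i)=d(i,c_e),\qquad r_e=\max_{i\in S_e}d_e(i),
\]
and call $r_e$ the \emph{radius} of $e$. Two proposals \emph{meet} if their coalitions intersect.

The proposal $e$ \emph{beats} a center $x$ if $\alpha\,d_e(i)<d(i,x)$ for all $i\in S_e$. It beats a set of centers if it beats each of them. We write $f\succ e$ when $f$ beats $c_e$. No proposal beats its own center. A clustering is in the $(\alpha,\gamma)$-Droop core exactly when no proposal with $q=\lfloor\gamma n/(k+1)\rfloor+1$ beats it. The $\alpha$-Droop core is the case $\gamma=1$.

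\paragraph{Two distance estimates.}
Let
\[
\lambda=\frac{\alpha+1}{\alpha(\alpha-1)}.
\]
This number equals $1$ at $\alpha=1+\sqrt2$ and exceeds $1$ for smaller $\alpha$.

\begin{lemma}\label{lem:one-step}
If $f\succ e$ and $u\in S_e\cap S_f$, then $r_f<\lambda\,d_e(u)$.
\end{lemma}
\begin{proof}
Every $i\in S_f$ satisfies $\alpha d_f(i)<d_e(i)\le d_f(i)+d(c_e,c_f)$. Hence
\[
(\alpha-1)r_f<d(c_e,c_f)\le d_e(u)+d_f(u)<(1+1/\alpha)\,d_e(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two-step}
Suppose that $g\succ e$, that $f\succ g$, and that $f$ meets $g$. Then every $u\in S_e\cap S_f$ satisfies
\[
(\alpha-1)^2\,r_f<d_e(u)+d_f(u).
\]
\end{lemma}
\begin{proof}
Take $p\in S_f\cap S_g$ and put $m=d_g(p)$. Since $f\succ g$, we have $d_f(p)<m/\alpha$. Since $g\succ e$,
\[
\alpha m<d_e(p)\le d_f(p)+d_f(u)+d_e(u)<m/\alpha+d_f(u)+d_e(u).
\]
Thus $(\alpha-1/\alpha)m<d_e(u)+d_f(u)$. By Lemma~\ref{lem:one-step}, $r_f<\lambda m$, and $(\alpha-1)^2\lambda=\alpha-1/\alpha$.
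\end{proof}

\section{The Existence of a 2.272-Droop Core Center}

In this section $k=1$, $\alpha=2.272$ and $q=\lfloor n/2\rfloor+1$, so any two proposals meet. A \emph{deviation sequence} is a sequence of proposals $e_0,\dots,e_L$ in which $e_0$ has the smallest radius among all proposals and $e_{t+1}\succ e_t$ for all $t<L$. We write $S_t,c_t,d_t,r_t$ for the objects associated with $e_t$.

\begin{lemma}\label{lem:rest}
In a deviation sequence, an agent in $S_t\cap S_{t+1}$ belongs to neither $S_{t+2}$ nor $S_{t+3}$, whenever these sets are defined.
\end{lemma}

All the geometry is in this lemma. We first deduce the theorem from it by counting.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Consider a deviation sequence and put $a_t=|S_t\cap S_{t+1}|$. We have $a_0\ge2q-n\ge1$. By Lemma~\ref{lem:rest}, $|S_{t+2}\cup S_{t+3}|\le n-a_t$ whenever $t+3\le L$. Therefore
\[
a_{t+2}=2q-|S_{t+2}\cup S_{t+3}|\ge 2q-n+a_t\ge a_t+1.
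\]
If $L\ge2q+1$, this gives $a_{2q}\ge q+1$, which is impossible. So every deviation sequence has $L\le2q\le n+2$. When the sequence cannot be extended, no proposal beats its last center. That center is in the $\alpha$-Droop core.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Assume $L\ge1$. Lemma~\ref{lem:one-step} gives $r_1<\lambda r_0$, so $r_0>0$. Rescale the metric so that $r_0=1$. Then every proposal has radius at least $1$, and $r_1<\lambda$. Put
\[
\mu=\frac{2\alpha}{\alpha^2-1},\qquad K=\alpha^2(\alpha-2).
\]
At $\alpha=2.272$ we have $\lambda=1.1321\ldots$, $\mu=1.0917\ldots$ and $K=1.4040\ldots$, and
\begin{equation}\label{eq:constants}
\lambda\,\alpha(\alpha-2)<1,\qquad \lambda^2\mu<1.4<K.
\end{equation}

\smallskip\noindent\emph{Step 1: the lemma holds at every index $t$ with $r_t\le K$.}
Let $u\in S_t\cap S_{t+1}$. Then
\[
d_{t+1}(u)<d_t(u)/\alpha\le\alpha(\alpha-2).
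\]
If $u\in S_{t+2}$, Lemma~\ref{lem:one-step} and \eqref{eq:constants} give $r_{t+2}<1$, a contradiction. If $u\in S_{t+3}$, apply Lemma~\ref{lem:two-step} with $(e,g,f)=(e_{t+1},e_{t+2},e_{t+3})$. It gives
\[
(\alpha-1)^2r_{t+3}<d_{t+1}(u)+d_{t+3}(u)<\alpha(\alpha-2)+r_{t+3}.
\]
Since $(\alpha-1)^2-1=\alpha(\alpha-2)$, we get $r_{t+3}<1$, again a contradiction.

\smallskip\noindent\emph{Step 2: let $t<L$ and $b=t\bmod2$. If $r_0,\dots,r_t\le K$, then $S_b\cap S_t\cap S_{t+1}\ne\emptyset$.}
The list $S_b,S_{b+1},\dots,S_{t+1}$ has even length, and each set contains more than half of the agents. So some agent $p$ belongs to more than half of the sets. Record the memberships of $p$ in a binary word. Because its length is even, the word has at least two more ones than zeros.

By Step 1, the two symbols following any occurrence of $11$ are zeros, as far as the word extends. Reading from the left, we can therefore cut the word into blocks
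\[
0,\qquad 10,\qquad 1100,
\]
followed by a remainder that is empty or equal to $1$, $11$ or $110$. No block has more ones than zeros. An excess of two is thus possible only if the remainder is $11$ and the block $0$ is never used. In particular, the word begins with $1$ and ends with $11$, so $p\in S_b\cap S_t\cap S_{t+1}$.

\smallskip\noindent\emph{Step 3: all radii are at most $K$.}
We have $r_0=1\le K$. By induction on $t<L$, with $b=t\bmod2$, we find an agent $p_t\in S_b\cap S_t\cap S_{t+1}$ and prove
\begin{equation}\label{eq:induction}
d_t(p_t)\le\mu r_b,\qquad r_{t+1}\le K.
\end{equation}
The induction hypothesis gives $r_0,\dots,r_t\le K$, so Step 2 supplies $p_t$. If $t\le1$, then $t=b$ and $d_t(p_t)\le r_b\le\mu r_b$.

If $t\ge2$, both $p_t$ and $p_{t-2}$ belong to $S_b$, so their distance is at most $2r_b$. Using $p_t\in S_t$ and $p_{t-2}\in S_{t-1}$, we obtain
\begin{align*}
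\alpha\,d_t(p_t)<d_{t-1}(p_t)
&\le 2r_b+d_{t-1}(p_{t-2})\\
&<2r_b+d_{t-2}(p_{t-2})/\alpha
\le(2+\mu/\alpha)\,r_b=\alpha\mu r_b.
\end{align*}
This proves the first inequality in \eqref{eq:induction}. For the second, Lemma~\ref{lem:one-step}, the bound $r_b\le\lambda$ and \eqref{eq:constants} give
\[
r_{t+1}<\lambda\,d_t(p_t)\le\lambda^2\mu<K.
\]
Step 1 now applies at every index.
\end{proof}

\section{Selecting Any Number of Centers}\label{sec:many}

Now let $q$ be arbitrary and $2.206\le\alpha<1+\sqrt2$. Put
\[
\theta=\frac{\alpha(\alpha-1)^2}{\alpha+1},\qquad
\varepsilon=\frac{\ln\lambda}{\ln\theta},\qquad
\varphi=\frac{1+\sqrt5}{2}.
\]
In this range $\alpha^3-2\alpha^2-1>0$, which is equivalent to $\theta>1$.

For a family $\mathcal H$ of proposals, let $\kappa(\mathcal H)$ be the smallest size of a set of centers that no member of $\mathcal H$ beats, with $\kappa(\emptyset)=0$. Such a set exists: take the centers of all members. Let
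\[
w(\mathcal H)=\frac1q\,\Bigl|\bigcup_{e\in\mathcal H}S_e\Bigr|
\]
be the number of agents involved, measured in quotas.

\begin{lemma}\label{lem:cover}
Let $\gamma=\varphi$, or let $\varepsilon<1$ and $\gamma=4/(3-\varepsilon)$. Then every family $\mathcal H$ of proposals satisfies $\kappa(\mathcal H)\le\gamma\,w(\mathcal H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $\gamma$ as in Lemma~\ref{lem:cover} and $q=\lfloor\gamma n/(k+1)\rfloor+1$. The family of all proposals has $\kappa\le\gamma n/q<k+1$, so the $(\alpha,\gamma)$-Droop core is nonempty. (If there are no proposals, any clustering works.) It remains nonempty when $\gamma$ increases.

As $\alpha$ tends to $1+\sqrt2$, we have $\lambda\to1$ and $\theta\to\sqrt2$. Hence $\varepsilon\to0$ and $4/(3-\varepsilon)\to4/3$. At $\alpha=2.34$ we have $\lambda<1.066$ and $\theta>1.25$, so $\lambda^3<\theta$. This gives $\varepsilon<1/3$ and $4/(3-\varepsilon)<3/2$. Finally, the choice $\gamma=\varphi$ is available at $\alpha=2.206$.
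\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Suppose that $\mathcal H$ is an inclusion-minimal counterexample. For each $g\in\mathcal H$,
\[
\kappa(\mathcal H\setminus\{g\})\le\gamma\,w(\mathcal H)<\kappa(\mathcal H).
\]
So an optimal set of centers $X_g$ for $\mathcal H\setminus\{g\}$ is beaten by $g$ and by no other member of $\mathcal H$.

For $e\in\mathcal H$, define
\[
T_e=\{u\in S_e:\ u\in S_g\text{ for some }g\in\mathcal H\text{ with }e\succ g\},
\qquad s_e=|T_e|/q\in[0,1].
\]
These are the agents that $e$ shares with proposals it beats.

\smallskip\noindent\emph{Step 1: if $e,f\in\mathcal H$ and $f\succ e$, then $S_e\cap S_f\subseteq T_f\setminus T_e$.}
Containment in $T_f$ holds by definition. Suppose that $u\in T_e\cap S_f$, and choose $g\in\mathcal H$ with $e\succ g$ and $u\in S_g$. Then $d_f(u)<d_e(u)<d_g(u)$, so $f\ne g$ and $d_e(u)>0$.

Since $f$ does not beat $X_g$, there are $x\in X_g$ and $i\in S_f$ with $d(i,x)\le\alpha d_f(i)$. Thus $d(c_f,x)\le(\alpha+1)r_f$. As $g$ beats $x$, Lemma~\ref{lem:one-step} yields
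\[
\alpha^2d_e(u)<\alpha d_g(u)<d(u,x)\le d_f(u)+(\alpha+1)r_f
<\Bigl(\frac1\alpha+(\alpha+1)\lambda\Bigr)d_e(u).
\]
Dividing by $d_e(u)$ and rearranging gives $\alpha^3-\alpha^2-\alpha-3<0$. This is false for $\alpha\ge2.2$.

\smallskip\noindent\emph{Step 2: selecting centers.}
We select proposals in two phases.
\begin{enumerate}
\item Start with $M=\emptyset$ and scan $\mathcal H$ in nondecreasing order of $r_e\theta^{-s_e}$. Add $e$ to $M$ if it meets no member of $M$ and beats the centers of all of them.
\item Start with $F=\emptyset$. While some $f\in\mathcal H$ beats the centers of all members of $M\cup F$, add such an $f$ to $F$.
\end{enumerate}
No proposal is selected twice, so the process stops, and $\kappa(\mathcal H)\le|M|+|F|$. Each selected proposal beats the centers of all those selected before it.

A proposal $f\in F$ can have been rejected in the first phase only because it met a proposal already in $M$. Call the earliest member $g$ of $M$ that meets $f$ the \emph{parent} of $f$. The scanning order gives
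\begin{equation}\label{eq:order}
r_g\le\theta^{\,s_g-s_f}r_f\le\theta r_f.
\end{equation}

We claim that $f$ meets no other proposal $h$ selected before $f$. Such an $h$ would have been selected after $g$, so $h\succ g$ and $f\succ h$. For $u\in S_g\cap S_f$, Lemma~\ref{lem:two-step} and $f\succ g$ would give
\[
(\alpha-1)^2r_f<d_g(u)+d_f(u)<(1+1/\alpha)\,r_g.
\]
This says $\theta r_f<r_g$, contradicting \eqref{eq:order}. Hence the coalitions in $F$ are pairwise disjoint, and each member of $F$ meets exactly one member of $M$.

Moreover, Lemma~\ref{lem:one-step} and \eqref{eq:order} give $r_f<\lambda r_g\le\lambda\theta^{s_g-s_f}r_f$. So $r_f>0$ and $\theta^{s_f-s_g}<\lambda$, that is,
\begin{equation}\label{eq:share}
s_f<s_g+\varepsilon.
\end{equation}

\smallskip\noindent\emph{Step 3: counting agents.}
For $g\in M$, let $F_g$ be the set of proposals with parent $g$. Put $t_g=|F_g|$ and $o_g=\frac1q\sum_{f\in F_g}|S_f\cap S_g|$. By Step 2, these are the only overlaps among selected coalitions, so
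\begin{equation}\label{eq:count}
w(\mathcal H)\ge|M|+|F|-\sum_{g\in M}o_g.
\end{equation}

First let $\gamma=4/(3-\varepsilon)$. By Step 1, the disjoint sets $S_f\cap S_g$ for $f\in F_g$ lie in $S_g\setminus T_g$, so $o_g\le1-s_g$. Step 1 and \eqref{eq:share} also give $o_g\le t_g(s_g+\varepsilon)$. Adding $t_g$ times the first inequality to the second yields
\[
o_g\le(1+\varepsilon)\frac{t_g}{t_g+1}\le\frac{1+\varepsilon}{4}\,(t_g+1).
\]
Since $\sum_{g\in M}(t_g+1)=|M|+|F|$, inequality \eqref{eq:count} gives $w(\mathcal H)\ge\frac{3-\varepsilon}{4}\kappa(\mathcal H)$, a contradiction.

Now let $\gamma=\varphi$. For $e\in\mathcal H$, the family $\mathcal H_e=\{f\in\mathcal H:f\succ e\}$ is a proper subfamily. Its coalitions avoid $T_e$ by Step 1. Adding $c_e$ to an optimal set of centers for $\mathcal H_e$ and using minimality, we get
\[
\varphi\,w(\mathcal H)<\kappa(\mathcal H)\le1+\kappa(\mathcal H_e)\le1+\varphi\,\bigl(w(\mathcal H)-s_e\bigr).
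\]
Thus $s_e<1/\varphi$ for every $e$, and so $\sum_g o_g\le|F|/\varphi$. The coalitions in $F$ are disjoint, so $|F|\le w(\mathcal H)$. By \eqref{eq:count},
\[
\kappa(\mathcal H)\le|M|+|F|\le(1+1/\varphi)\,w(\mathcal H)=\varphi\,w(\mathcal H),
\]
again a contradiction.
\end{proof}

\section{Discussion}

\paragraph{Several centers at the exact quota.}
For unrestricted $k$ and $\gamma=1$, the optimal factor is still only known to lie in $[2.1508,\,1+\sqrt2]$. The proof of Theorem~\ref{thm:one} uses that consecutive coalitions meet, which can fail for $k\ge2$. Our results do restrict the form of a matching lower bound. Instances approaching $1+\sqrt2$ cannot be obtained by copying a single-center lower bound, and they cannot withstand enlarging the Droop quota by any fixed factor above $4/3$.

\paragraph{The optimal single-center factor.}
Our constant comes from the condition $\lambda^2\mu\le K$, equivalently $\alpha^3(\alpha-2)(\alpha-1)^3\ge2(\alpha+1)$. It ensures that no agent joins two consecutive deviations and returns after missing only one. An argument that allows a limited number of such returns might come closer to $2.1508$.

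\paragraph{Polynomial-time computation.}
Theorem~\ref{thm:one} is algorithmic, since a blocking majority can be found by comparing the current center with each candidate. After the first center is chosen, the process uses $O(n^2|C|)$ distance comparisons. The proof of Theorem~\ref{thm:many} works with a minimal family among exponentially many proposals and does not give an efficient algorithm.

\end{document}
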